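\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
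\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}

\title{Non-Exactness of Goncharov's Modular Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharov attached to a lattice of rank $m$ the modular complex, whose first term is
presented by the double shuffle relations, and showed that it resolves the Steinberg module
for $m=2,3$. We prove that this fails in general: the first cohomology is non-zero for some $m\le 8$.
More precisely, in every rank $m\ge 8$ there are relations among the symbols of the generators
which do not follow from the double shuffle relations, and the number of $\GL_m(\Z)$-orbits
of relations that must be added grows at least exponentially with $m$.
The missing relations are detected by motivic multiple zeta values.
We also interpret them as identities for multiple polylogarithms.
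\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a \emph{lattice} of rank $m\ge 1$, i.e., a free $\Z$-module of that rank.
A tuple $(x_0,\ldots,x_m)$ of points of $L$ is called an \emph{affine basis}
if $x_1-x_0,\ldots,x_m-x_0$ is a basis of $L$.
We write $[x_0:\cdots:x_m]$ for its class under simultaneous translation,
and $F(L)$ for the $\Q$-vector space freely generated by these classes.
For a basis $v_1,\ldots,v_m$ of $L$, we also put
\[[v_1,\ldots,v_m]\coloneqq[0:v_1:v_1+v_2:\cdots:v_1+\cdots+v_m].\]
Let $M(L)$ be the quotient of $F(L)$ by the \emph{double shuffle relations}
\begin{align}
\label{eq:sh1}
\sum_{\sigma\in\Sh(k,m-k)}[v_{\sigma(1)},\ldots,v_{\sigma(m)}]&=0,\\
\label{eq:sh2}
\sum_{\sigma\in\Sh(k,m-k)}[0:v_{\sigma(1)}:\cdots:v_{\sigma(m)}]&=0
\end{align}
for all bases and all $0<k<m$, and by the symmetries
\begin{equation}\label{eq:sym}
[x_0:\cdots:x_m]=[x_1:\cdots:x_m:x_0]=[-x_0:\cdots:-x_m].
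\end{equation}
These relations model the series and the integral product formulas for multiple polylogarithms
of depth $m$, taken modulo products and terms of lower depth.

The space $M(L)$ was introduced by Goncharov \cite{G1}, who observed that \eqref{eq:sym} is
redundant for $m\ge 2$. Put $\cM(L)\coloneqq\bigoplus_{L'}M(L')$, where $L'$ runs over
the non-zero direct summands of $L$, and grade it by the rank of $L'$.
He proved that the formula
\begin{equation}\label{eq:delta}
\delta[x_0:\cdots:x_n]=\sum_{j=0}^{n}\sum_{i=1}^{n-1}
[x_j:x_{j+1}:\cdots:x_{j+i}]\wedge[x_j:x_{j+i+1}:\cdots:x_{j+n}]
\end{equation}
makes $\cM(L)$ a Lie coalgebra. The \emph{modular complex}
\[M^\bullet(L)\colon\quad M(L)=M^1(L)\overset{\delta}{\longrightarrow}M^2(L)
\longrightarrow\cdots\longrightarrow M^m(L)\]
is the subcomplex of its Chevalley--Eilenberg complex in which $M^k(L)$ is the sum of
the spaces $M(L_1)\wedge\cdots\wedge M(L_k)$ with $L=L_1\oplus\cdots\oplus L_k$.
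For example, when $m=2$, the element
\[\delta[v_1,v_2]=[v_1]\wedge[v_1+v_2]+[v_1+v_2]\wedge[v_2]+[v_2]\wedge[v_1]\]
is the boundary of a triangle of the Farey tessellation, and $M^\bullet(L)$ is the chain complex
of this tessellation relative to the cusps.
Goncharov found that a comparison with the Voronoi complex is possible in rank three as well,
which gives the following:

\begin{thm}[\cite{G1,G2}]\label{thm:Goncharov}
For $m=2$ and $m=3$, the complex $M^\bullet(L)$ is exact except in degree $m$,
where its cohomology is the Steinberg module of $L\otimes\Q$.
\end{thm}

This theorem connects multiple zeta values of depth two and three with the cohomology of
$\GL_2(\Z)$ and $\GL_3(\Z)$, and a comparison in rank four is announced in \cite{G3}.
To carry out this program in all depths, one would like Theorem~\ref{thm:Goncharov} to hold for every $m$.
As far as we know, it has been an open question whether it does.
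Charlton, Radchenko and Rudenko \cite{CRR} obtained an exact complex of this kind for
$\Q$-vector spaces of any dimension, and related its integral form to conjectures of Rognes and of
Church--Farb--Putman. However, the terms of their complex are defined by means of symbols,
and not by the double shuffle relations.

In this article we answer the question in the negative.
In \S2, we introduce the kernel $K(L)\subset M(L)$ of the symbol map, which measures
the incompleteness of the double shuffle relations. In the least rank where it is non-zero,
it coincides with $H^1(M^\bullet(L))$. We also attach an explicit element $t_\bw\in F(L)$
to each non-constant tuple $\bw\in\{0,1\}^{m+1}$.

In \S3, we construct a linear map on $M(L)$ by evaluating Goncharov's correlators
at the images of an affine basis under an \emph{additive} homomorphism $L\to\C$.
That hyperlogarithms obey a second shuffle relation, in the increments of their singular points,
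goes back to \'Ecalle (see \cite{E}), and correlators of linear forms also occur in the work of
Kupers, Rudenko and Sierra \cite{KRS} on Steinberg modules of fields.
What matters for us is the constant term: the relation \eqref{eq:sh1} holds up to a rational
multiple of the \emph{single} zeta value $\zeta(m)$.

In \S4, we show that the elements $t_\bw$ lie in $K(L)$, and that their values span
\emph{all} motivic multiple zeta values of weight $m$ modulo products.
This gives our main results (Theorem~\ref{thm:main} and Corollary~\ref{cor:H1}):
\[K(L)\ne 0\ \text{ for every $m\ge 8$},\qquad
H^1\bigl(M^\bullet(L)\bigr)\ne 0\ \text{ for some $m\le 8$},\]
together with an exponential lower bound for the number of generators of the $\GL(L)$-module $K(L)$.
We do not determine whether $8$ is the least rank in which $K(L)\ne 0$.

Finally, in \S5, we return to multiplicative arguments and prove that each $t_\bw$
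gives an identity among multiple polylogarithms modulo products and lower depth.

\subsection*{Notation}
All vector spaces and tensor products are over $\Q$.
We denote by $\Sh(k,m-k)$ the set of permutations $\sigma$ such that $1,\ldots,k$, and also
$k+1,\ldots,m$, occur in increasing order in the sequence $\sigma(1),\ldots,\sigma(m)$.
The indices of a tuple $(x_0,\ldots,x_n)$ are read modulo $n+1$.
A subtuple of an affine basis is regarded, after a translation, as an affine basis of
the lattice spanned by its differences.
We identify $a\wedge b$ with $a\otimes b-b\otimes a$.

\section{Symbols and confluence elements}

Let $C=\bigoplus_{n\ge 1}C_n$ be a graded Lie coalgebra with cobracket $\delta$, and denote by
$\delta'\colon C_n\to C_{n-1}\otimes C_1$ the indicated component of $\delta$.
The \emph{symbol map} $S\colon C_n\to C_1^{\otimes n}$ is defined by $S=\id$ for $n=1$ and
$S=(S\otimes\id)\circ\delta'$ for $n\ge 2$.
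We also define an operator $D$ on tensors by $D(a_1)=a_1$ and
\begin{equation}\label{eq:D}
D(a_1\otimes\cdots\otimes a_n)
=D(a_1\otimes\cdots\otimes a_{n-1})\otimes a_n-D(a_2\otimes\cdots\otimes a_n)\otimes a_1.
\end{equation}
The following properties are standard.

\begin{lem}\label{lem:symbol}
Let $c\in C_n$.
\begin{enumerate}
\item We have $D(S(c))=nS(c)$.
\item If $S(c)=0$, then $(S\otimes S)(\delta c)=0$.
\item If $S(c)=0$ and the graded dual Lie algebra of $C$ is generated in degree one, then $c=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For linear forms $f_1,\ldots,f_n$ on $C_1$, induction on $n$ gives
\begin{equation}\label{eq:pairing}
(f_1\otimes\cdots\otimes f_n)(S(c))=[\cdots[[f_1,f_2],f_3],\ldots,f_n](c),
\end{equation}
where the brackets are taken in the dual Lie algebra.
The operator $D$ is adjoint to the left-normed bracketing $\lambda$ of the tensor algebra,
and $\lambda\circ\lambda=n\lambda$ in degree $n$ by the Dynkin--Specht--Wever theorem \cite{Re}.
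This proves (1).
If $S(c)=0$, then \eqref{eq:pairing} shows that $c$ is killed by every Lie monomial in elements of degree one,
since these are spanned by the left-normed ones. This proves (3), and (2) follows by taking
the bracket of two left-normed monomials.
\end{proof}

We apply this to $C=\cM(L)$. Its part of degree one has the basis $\ang{v}\coloneqq[0:v]$,
where $v$ runs over the primitive vectors of $L$ up to sign.
By \eqref{eq:delta}, we have
\begin{equation}\label{eq:delta'}
\delta'[x_0:\cdots:x_n]=\sum_{i=0}^n[x_0:\cdots:\widehat{x_i}:\cdots:x_n]
\otimes\bigl(\ang{x_{i+1}-x_i}-\ang{x_i-x_{i-1}}\bigr)
\end{equation}
for $n\ge 2$. It follows by induction that $S[x_0:\cdots:x_n]$ is a linear combination of tensors
$\ang{v_1}\otimes\cdots\otimes\ang{v_n}$ in which each $v_k$ is a difference $x_i-x_j$, and
$v_1,\ldots,v_n$ is a basis of the lattice spanned by all these differences.
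In particular, the symbols of $M(L')$ for distinct summands $L'$ involve disjoint sets of basic tensors.

\begin{defn}
We set $K(L)\coloneqq\{t\in M(L)\mid S(t)=0\}$. For $t\in F(L)$, we write $S(t)$
for the symbol of its class in $M(L)$.
\end{defn}

\begin{prop}\label{prop:H1}
Let $L$ be of rank $m\ge 2$, and suppose that $K(L')=0$ for all lattices $L'$ of smaller rank.
Then $H^1(M^\bullet(L))=K(L)$.
\end{prop}
\begin{proof}
The left-hand side is the kernel of $\delta$ on $M(L)$, which is clearly contained in $K(L)$.
Conversely, if $t\in K(L)$, then $(S\otimes S)(\delta t)=0$ by Lemma~\ref{lem:symbol} (2).
By the assumption and the disjointness noted above, $S$ is injective on $\cM(L)$ in each degree less than $m$.
Hence $\delta t=0$.
\end{proof}

Next we construct our candidates for elements of $K(L)$.
For a homomorphism $\varphi\colon L\to\C$, let $S_\varphi(t)$ be the tensor obtained from $S(t)$
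by replacing $\ang{v}$ with $0$ whenever $\varphi(v)=0$.

\begin{defn}\label{defn:t_w}
Let $m\ge 2$, and fix an affine basis $(x_0,\ldots,x_m)$ of $L$.
For a non-constant tuple $\bw=(w_0,\ldots,w_m)\in\{0,1\}^{m+1}$, let $\varphi=\varphi_\bw\colon L\to\Z$
be the homomorphism with $\varphi(x_i-x_j)=w_i-w_j$. Since $\ang{v}=\ang{-v}$, we can write
\[S_\varphi[x_0:\cdots:x_m]=\sum_{\bv}c_\bv\,\ang{v_1}\otimes\cdots\otimes\ang{v_m}\qquad(c_\bv\in\Z),\]
where $\bv=(v_1,\ldots,v_m)$ runs over the bases of $L$ consisting of differences $x_i-x_j$
with $w_i=1$ and $w_j=0$. Thus $\varphi(v_k)=1$ for all $k$.
We define the \emph{confluence element}
\begin{equation}\label{eq:t_w}
t_\bw\coloneqq[x_0:\cdots:x_m]-\frac{1}{m}\sum_\bv c_\bv\,[0:v_1:\cdots:v_m]\ \in F(L).
\end{equation}
\end{defn}

The name refers to the confluence relations of Hirose and Sato \cite{HS}, which likewise arise by
rewriting an iterated integral, some of whose points move with a parameter, as an iterated integral in that parameter.

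\begin{ex}
Let $m=2$ and $\bw=(0,0,1)$, and put $a=x_2-x_0$, $b=x_2-x_1$. Then
$S_\varphi[x_0:x_1:x_2]=\ang{a}\otimes\ang{b}-\ang{b}\otimes\ang{a}$ and
\[t_\bw=[x_0:x_1:x_2]-\tfrac12[0:a:b]+\tfrac12[0:b:a].\]
In this case, $t_\bw$ vanishes in $M(L)$ by \eqref{eq:sh2} and \eqref{eq:sym}.
\end{ex}

\begin{lem}\label{lem:t_w}
For $\varphi=\varphi_\bw$, we have $S_\varphi(t_\bw)=0$.
\end{lem}
\begin{proof}
Suppose that $\varphi(v_1)=\cdots=\varphi(v_n)=1$ with $n\ge 2$, and apply \eqref{eq:delta'} to $[0:v_1:\cdots:v_n]$.
Since $\varphi$ kills all the differences $v_k-v_l$, only the omissions of $v_n$ and of $v_1$
contribute to $S_\varphi$, and we get
\[S_\varphi[0:v_1:\cdots:v_n]=S_\varphi[0:v_1:\cdots:v_{n-1}]\otimes\ang{v_n}
-S_\varphi[0:v_2:\cdots:v_n]\otimes\ang{v_1}.\]
Comparing this with \eqref{eq:D}, we obtain
\begin{equation}\label{eq:star}
S_\varphi[0:v_1:\cdots:v_m]=D\bigl(\ang{v_1}\otimes\cdots\otimes\ang{v_m}\bigr).
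\end{equation}
Hence $S_\varphi(t_\bw)=(\id-\frac1mD)S_\varphi[x_0:\cdots:x_m]$.
The operator $D$ is a combination of permutations of the tensor factors, so it commutes with
the substitution which turns $S$ into $S_\varphi$. The claim now follows from Lemma~\ref{lem:symbol} (1).
\end{proof}

\section{Correlators with additive arguments}

We begin by recalling the facts that we need from Hodge theory.
Let $\cL=\bigoplus_{n\ge 1}\cL_n$ be the Lie coalgebra of the category of mixed $\Q$-Hodge--Tate structures,
that is, the space of framed Hodge--Tate structures modulo products.
We have $\cL_1=\C^\times\otimes_\Z\Q$, and write $\log z$ for the class of $z\in\C^\times$;
note that $\log(\pm1)=0$.
For any $z_0,\ldots,z_n\in\C$, Goncharov \cite{G5} defined the \emph{correlator}
$\Cor(z_0,\ldots,z_n)\in\cL_n$ (see also \cite{CMRR,M}). It has the following properties.
\begin{enumerate}
\item[(C1)] $\Cor(z_0,z_1)=\log(z_1-z_0)$ for $z_0\ne z_1$, and $\Cor(z,\ldots,z)=0$.
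\item[(C2)] It is invariant under cyclic permutations and simultaneous translations of the arguments,
and, if $n\ge 2$, under their simultaneous multiplication by a non-zero number.
\item[(C3)] $\sum_{\sigma\in\Sh(k,n-k)}\Cor(z_0,z_{\sigma(1)},\ldots,z_{\sigma(n)})=0$ for $0<k<n$.
\item[(C4)] Its cobracket is given by \eqref{eq:delta}, with each bracket replaced by a correlator.
\item[(C5)] The class in $\cL_n$ of the iterated integral $I(z_0;z_1,\ldots,z_n;z_{n+1})$ is
$\Cor(z_1,\ldots,z_{n+1})-\Cor(z_0,\ldots,z_n)$.
\end{enumerate}
As a special case of (C3), we have
\begin{equation}\label{eq:one point}
\Cor(z,z',\ldots,z')=0\qquad(n\ge 2).
\end{equation}

Let $\cZ_n\subset\cL_n$ be the span of the elements $\Cor(\bw)$ with $\bw\in\{0,1\}^{n+1}$.
By (C1), (C2) and (C5), it is the span of the multiple zeta values of weight $n$ modulo products.
Brown's theorem, combined with the description of mixed Tate motives over $\Z$ and of their
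Hodge realization by Deligne and Goncharov, determines this space.

\begin{thm}[\cite{B,DG}]\label{thm:Brown}
The Lie coalgebra $\bigoplus_n\cZ_n$ is the graded dual of the free Lie algebra $\fg$
on generators $\sigma_3,\sigma_5,\sigma_7,\ldots$, where $\sigma_n$ has degree $n$.
\end{thm}

We put $\cP_n\coloneqq\{c\in\cZ_n\mid\delta c=0\}$. This space is spanned by $\zeta(n)$ for odd $n\ge 3$
and is zero for even $n$, and $\cZ_n/\cP_n$ is dual to $[\fg,\fg]_n$.

We also need correlators in families. Let $\Sigma\subset\C$ be a finite set, and let $s$ be the coordinate
on $U=\C\setminus\Sigma$. Denote by $\cL(U)$ the Lie coalgebra of the category of good unipotent variations
of Hodge--Tate structures on $U$. The constant variations give a subcoalgebra $\cL\subset\cL(U)$.
The fiber at a point of $U$, and the limit at $s=\infty$ with respect to the local parameter $1/s$,
define linear maps $\cL(U)\to\cL$ which are the identity on $\cL$.

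\begin{thm}\label{thm:family}
\begin{enumerate}
\item \textup{(Hain--Zucker \cite{HZ})}
The Lie coalgebra $\cL(U)/\cL$ is the graded dual of the free Lie algebra on $H_1(U,\Q)$.
Its part of degree one has a basis $(\omega_a)_{a\in\Sigma}$, where $\omega_a$ is the class of $\log(s-a)$.
\item \textup{(Goncharov \cite{G4,G5}; see also \cite{CMRR,M,Ru})}
Let $z_i=a_i+b_is$ for $0\le i\le n$, and assume that any two of these functions either are identical or
differ at every point of $U$. Then the correlators of their values are the fibers of an element
$\Cor(z_0,\ldots,z_n)\in\cL_n(U)$, and these elements satisfy \textup{(C1)} and \textup{(C4)}.
If $n\ge 2$ and the $b_i$ are not all equal, the limit of this element at $s=\infty$ is $\Cor(b_0,\ldots,b_n)$.
\end{enumerate}
\end{thm}

Here (1) is the dual form of the classification of good unipotent variations by mixed Hodge
representations of the fundamental group. The last assertion of (2) is the specialization theorem,
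applied to the points $z_i/s$.

Now let $L$ be a lattice of rank $m\ge 2$.

\begin{defn}
For $h\in\Hom(L,\C)$, we define a linear map
\[\rho_h\colon F(L)\longrightarrow\cL_m;\quad
[x_0:\cdots:x_m]\longmapsto\Cor\bigl(h(x_0),\ldots,h(x_m)\bigr).\]
\end{defn}

The goal of this section is the following.

\begin{thm}\label{thm:rho}
If $h$ is injective, then $\rho_h$ induces a linear map $M(L)\to\cL_m/\cP_m$.
\end{thm}

The proof rests on two lemmas. The first one allows us to replace $h$ by a very degenerate homomorphism.

\begin{lem}\label{lem:degenerate}
Let $h,\varphi\in\Hom(L,\C)$, with $h$ injective and $\varphi\ne 0$.
If $t\in F(L)$ satisfies $S_\varphi(t)=0$, then $\rho_h(t)=\rho_\varphi(t)$.
\end{lem}
\begin{proof}
Consider the functions $h(v)+s\varphi(v)$, where $v$ runs over the differences of two distinct points of
an affine basis occurring in $t$, and let $\Sigma$ be the finite set of their zeros.
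Since $h$ is injective, $0\in U=\C\setminus\Sigma$.
By Theorem~\ref{thm:family} (2), the correlators of the points $h(x_i)+s\varphi(x_i)$ define an element
$\xi\in\cL_m(U)$ whose fiber at $s$ is $\rho_{h+s\varphi}(t)$.

By (C1) and (C4), the symbol of the class of $\xi$ in $\cL(U)/\cL$ is obtained from $S(t)$ by replacing
each $\ang{v}$ with the class of $\log(h(v)+s\varphi(v))$. This class is zero if $\varphi(v)=0$.
Hence the symbol vanishes by our assumption, and $\xi$ belongs to $\cL$ by Theorem~\ref{thm:family} (1) and
Lemma~\ref{lem:symbol} (3). Therefore its fiber $\rho_h(t)$ at $s=0$ equals its limit at $s=\infty$.
Since $\varphi\ne0$ is not constant on any affine basis, this limit is $\rho_\varphi(t)$
by Theorem~\ref{thm:family} (2).
\end{proof}

\begin{lem}\label{lem:two blocks}
Let $e_{a,b}$ be the correlator of $a$ zeros followed by $b$ ones.
If $a,b\ge 1$ and $a+b=m+1$, then $e_{a,b}\in\cP_m$.
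\end{lem}
\begin{proof}
By (C2), we can rewrite (C4) for a tuple $\bw$ of length $m+1$ as
\[\delta\Cor(\bw)=\sum_J\Cor(J)\otimes\bigl(\Cor(\bw_J')-\Cor(\bw_J'')\bigr).\]
Here $J$ runs over the segments of cyclically consecutive entries of $\bw$ whose length is between $2$ and $m$,
and $\bw'_J$ (resp.\ $\bw''_J$) is obtained from $\bw$ by replacing $J$ with its first (resp.\ last) entry.
A segment whose first and last entries agree contributes nothing.
For our tuple, the remaining segments come in pairs, indexed by $(i,j)$ with
$1\le i\le a$, $1\le j\le b$ and $i+j\le m$: one consists of $i$ zeros followed by $j$ ones,
and the other of $j$ ones followed by $i$ zeros. Their contributions are
\[e_{i,j}\otimes(e_{a-i+1,b-j}-e_{a-i,b-j+1})\quad\text{and}\quad
e_{i,j}\otimes(e_{a-i,b-j+1}-e_{a-i+1,b-j}),\]
which cancel each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
The map $\rho_h$ respects \eqref{eq:sh2} and \eqref{eq:sym} by (C3) and (C2).
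Let $t\in F(L)$ be the left-hand side of \eqref{eq:sh1}. Then $S(t)=0$, since $t$ is zero in $M(L)$.
Define $\varphi$ by $\varphi(v_1)=1$ and $\varphi(v_2)=\cdots=\varphi(v_m)=0$.
Lemma~\ref{lem:degenerate} gives
\[\rho_h(t)=\rho_\varphi(t)=\sum_{\sigma\in\Sh(k,m-k)}e_{\sigma^{-1}(1),\,m+1-\sigma^{-1}(1)},\]
and this lies in $\cP_m$ by Lemma~\ref{lem:two blocks}.
\end{proof}

\begin{rem}
The quotient by $\cP_m$ is necessary. For instance, the above computation shows that $\rho_h$ sends
$[v_1,v_2,v_3]+[v_2,v_1,v_3]+[v_2,v_3,v_1]$ to $\Cor(0,0,1,1)=\pm\zeta(3)$.
\end{rem}

\section{Incompleteness of the double shuffle relations}

Put $l_m\coloneqq\dim[\fg,\fg]_m$. These numbers vanish for $m<8$, and continue as follows:
\[\begin{array}{c|ccccccccccccc}
m&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
l_m&1&0&1&1&2&2&3&3&5&6&8&10&13
\end{array}\]
The brackets $[\sigma_3,\sigma_{m-3}]$ and $[\sigma_3,[\sigma_3,\sigma_{m-6}]]$ show that $l_m>0$
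for $m=8$ and all $m\ge 10$. Since the enveloping algebra of $\fg$ has the Hilbert series
$(1-X^2)/(1-X^2-X^3)$, we have $l_m\sim\alpha^m/m$, where $\alpha=1.3247\ldots$ is the real root of $X^3-X-1$.

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $L$ be a lattice of rank $m\ge 2$.
\begin{enumerate}
\item The restriction $\rho\colon K(L)\to\cL_m/\cP_m$ of the map in Theorem~\ref{thm:rho}
is independent of $h$, and is invariant under $\GL(L)$.
\item For every non-constant $\bw\in\{0,1\}^{m+1}$, the class of $t_\bw$ lies in $K(L)$, and
\[\rho(t_\bw)=\Cor(\bw)\bmod\cP_m.\]
\item The space of $\GL(L)$-coinvariants of $K(L)$ has dimension at least $l_m$.
In particular, $K(L)$ cannot be spanned by fewer than $l_m$ orbits of $\GL(L)$.
\item If $m\ge 8$, then some $t_\bw$ is non-zero in $M(L)$. In particular, $K(L)\ne 0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:H1}
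There is an integer $m$ with $4\le m\le 8$ such that $H^1(M^\bullet(\Z^m))\ne 0$.
In that rank, the modular complex is not a resolution of the Steinberg module.
\end{cor}
\begin{proof}
Let $m$ be the least rank with $K(\Z^m)\ne 0$. Then $2\le m\le 8$ by Theorem~\ref{thm:main} (4), and
$H^1(M^\bullet(\Z^m))=K(\Z^m)$ by Proposition~\ref{prop:H1}.
Theorem~\ref{thm:Goncharov} excludes $m=2$ and $m=3$.
\end{proof}

\begin{ex}
In weight $8$, we have $\cP_8=0$, and $\cZ_8$ is spanned by the double zeta value
$\zeta(3,5)=I(0;1,0,0,1,0,0,0,0;1)$.
A correlator of two ones and seven zeros is a multiple of $\zeta(8)$ by (C5) and \eqref{eq:one point},
hence is zero. Applying (C5) once more, we see that
\[\rho(t_\bw)=\zeta(3,5)\ne0\qquad\text{for}\quad\bw=(1,0,0,1,0,0,0,0,1).\]
Note that this is an inequality in $\cL_8$; no irrationality statement on real numbers is involved.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
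(1) Let $t\in F(L)$ satisfy $S(t)=0$. By Lemma~\ref{lem:degenerate}, the element $\rho_\varphi(t)$ is the same
for all $\varphi\ne 0$, injective or not. This proves the independence, and the invariance follows from
$\rho_h(gt)=\rho_{h\circ g}(t)$ for $g\in\GL(L)$.

(2) Choose $h$ which sends a basis of $L$ to algebraically independent numbers, and let $\varphi=\varphi_\bw$.
By Lemmas~\ref{lem:t_w} and \ref{lem:degenerate} and by \eqref{eq:one point}, we have
\begin{equation}\label{eq:value}
\rho_h(t_\bw)=\rho_\varphi(t_\bw)=\Cor(\bw)-\frac1m\sum_\bv c_\bv\Cor(0,1,\ldots,1)=\Cor(\bw)
\end{equation}
in $\cL_m$. It remains to show that $S(t_\bw)=0$. For this, we take the symbols of both ends of \eqref{eq:value}
in $\cL_1^{\otimes m}$. On the right we get zero, since all correlators of degree one with arguments in $\{0,1\}$ vanish.
On the left, by (C1) and (C4), we get the image of $S(t_\bw)$ under $\ang{v}\mapsto\log h(v)$.
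As $v$ runs over the primitive vectors up to sign, the numbers $h(v)$ are pairwise non-proportional linear forms
in algebraically independent numbers. Hence the elements $\log h(v)\in\cL_1$ are linearly independent
by unique factorization, and we conclude that $S(t_\bw)=0$.

(3) By (1), the map $\rho$ factors through the coinvariants. By (2), its image contains $\cZ_m/\cP_m$,
which has dimension $l_m$ by Theorem~\ref{thm:Brown}.

(4) If $m\ne 9$, this follows from (2) since $l_m>0$. Let $m=9$.
Choose $\bw'=(w_1,\ldots,w_9)\in\{0,1\}^9$ with $\Cor(\bw')\ne 0$, and put
\[w_0\coloneqq w_1,\quad \bw\coloneqq(w_0,\ldots,w_9),\quad \varphi\coloneqq\varphi_\bw,\quad u\coloneqq x_1-x_0.\]
Let $L'$ be the lattice spanned by the differences of $x_1,\ldots,x_9$.
Then $\varphi(u)=0$, while $\varphi|_{L'}\ne 0$ because $\bw'$ is not constant.
Write $t'\otimes\ang{u}$ for the component of $\delta't_\bw$ in $M(L')\otimes\ang{u}$.
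Then $S(t')\otimes\ang{u}$ is the part of $S(t_\bw)$ consisting of the basic tensors whose
last factor is $\ang{u}$ and whose other factors span $L'$. Thus $t'\in K(L')$.

We compute $t'$ from \eqref{eq:t_w} and \eqref{eq:delta'}.
The term $[x_0:\cdots:x_9]$ contributes exactly $[x_1:\cdots:x_9]$.
In a term $[0:v_1:\cdots:v_9]$, the omission of the point $0$ produces only the factors $\ang{v_1}$ and $\ang{v_9}$,
which differ from $\ang{u}$ since $\varphi(v_k)=1$.
Hence all the other terms of $t'$ are multiples of elements $[0:v'_1:\cdots:v'_8]$ with $\varphi(v'_k)=1$.
As in the proof of (1), we may compute $\rho(t')$ by using $\varphi|_{L'}$, and
\eqref{eq:one point} gives $\rho(t')=\Cor(\bw')$. This is non-zero since $\cP_8=0$.
Therefore $\delta't_\bw\ne 0$, and $t_\bw$ is non-zero in $M(L)$.
\end{proof}

\begin{rem}
For $m\ge 2$, the coinvariants of $M(L)$ vanish by \eqref{eq:sh1}, since $\GL(L)$ permutes the generators transitively.
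Hence Theorem~\ref{thm:main} (3) also shows that $H_1(\GL(L),M(L)/K(L))$ has dimension at least $l_m$.
This may be compared with the embedding of $\fg$ into the cohomology of general linear groups
constructed by Brown, Panzer and Portner \cite{BPP}.
\end{rem}

\begin{rem}
The linearized double shuffle equations for multiple zeta values describe equivariant maps from $M(L)$ to spaces of polynomials.
The map $\rho_h$ is not of this kind, and Theorem~\ref{thm:main} does not contradict the conjectures on those equations.
It shows that, from depth $8$ on, one cannot approach them by identifying $M(L)$ with its space of symbols.
\end{rem}

\section{Relationship with multiple polylogarithms}

We conclude by explaining what the elements $t_\bw$ mean in the setting for which $M(L)$ was designed.
Let $m\ge 2$, and let $\chi\colon L\to\C^\times$ be an injective homomorphism. By (C2), we have a linear map
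\[\mu_\chi\colon F(L)\longrightarrow\cL_m;\quad
[x_0:\cdots:x_m]\longmapsto\Cor\bigl(\chi(x_0),\ldots,\chi(x_m)\bigr).\]
Let $\cD_\chi\subset\cL_m$ be the span of the correlators whose arguments lie in $\chi(L)\cup\{0\}$
and include at least one zero. By (C5), its elements are combinations of multiple polylogarithms
of depth less than $m$ with arguments in $\chi(L)$, and
\[\mu_\chi[v_1,\ldots,v_m]\equiv(-1)^m\Li_{1,\ldots,1}\bigl(\chi(v_1),\ldots,\chi(v_m)\bigr)\pmod{\cD_\chi}.\]
Under this correspondence, \eqref{eq:sh1} and \eqref{eq:sh2} are the two product formulas mentioned in \S1.

\begin{prop}\label{prop:polylog}
For every non-constant $\bw\in\{0,1\}^{m+1}$, we have $\mu_\chi(t_\bw)\in\cD_\chi$.
\end{prop}
\begin{proof}
We use the notation of Definition~\ref{defn:t_w}. Let $\Sigma$ consist of $0$ and of the numbers $\chi(x_j-x_i)$
with $w_i=1$ and $w_j=0$. Then $1\in U=\C\setminus\Sigma$, and $\mu_\chi(t_\bw)$ is the fiber at $s=1$ of
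\[\xi\coloneqq\Cor\bigl(\chi(x_0)s^{w_0},\ldots,\chi(x_m)s^{w_m}\bigr)
-\frac1m\sum_\bv c_\bv\Cor\bigl(1,\chi(v_1)s,\ldots,\chi(v_m)s\bigr)\in\cL_m(U).\]
Consider two arguments of one of these correlators, and let $v\in L$ be the difference of the corresponding points,
taken with $\varphi(v)\in\{0,1\}$. Modulo $\cL_1$, the logarithm of the difference of the two arguments is
a multiple of $\omega_0$ if $\varphi(v)=0$, and is $\omega_{\chi(-v)}$ if $\varphi(v)=1$.
Since $S_\varphi(t_\bw)=0$, the symbol of $\xi$ in $\cL(U)/\cL$ vanishes when we put $\omega_0=0$.
In other words, it has the form $\sum_\ba d_\ba\,\omega_{a_1}\otimes\cdots\otimes\omega_{a_m}$,
where each tuple $\ba\in\Sigma^m$ contains $0$. Put
\[\eta\coloneqq\frac1m\sum_\ba d_\ba\Cor(s,a_1,\ldots,a_m)\in\cL_m(U).\]
The computation which gave \eqref{eq:star} shows that $\Cor(s,a_1,\ldots,a_m)$ has the symbol
$D(\omega_{a_1}\otimes\cdots\otimes\omega_{a_m})$ in $\cL(U)/\cL$.
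Hence $\xi$ and $\eta$ have the same symbol there by Lemma~\ref{lem:symbol} (1), and $\xi-\eta\in\cL$
by Theorem~\ref{thm:family} (1) and Lemma~\ref{lem:symbol} (3).
The limit of $\eta$ at $s=\infty$ is zero by \eqref{eq:one point}.
Equating the fiber of $\xi-\eta$ at $s=1$ with its limit at $s=\infty$, we obtain
\begin{align*}
\mu_\chi(t_\bw)={}&\frac1m\sum_\ba d_\ba\Cor(1,a_1,\ldots,a_m)
+\Cor\bigl(w_0\chi(x_0),\ldots,w_m\chi(x_m)\bigr)\\
&-\frac1m\sum_\bv c_\bv\Cor\bigl(0,\chi(v_1),\ldots,\chi(v_m)\bigr).
\end{align*}
Every correlator on the right-hand side has a zero argument, and so belongs to $\cD_\chi$.
\end{proof}

Thus each $t_\bw$ is a functional equation of $\Li_{1,\ldots,1}$ at monomial arguments,
valid modulo products and lower depth. By Theorem~\ref{thm:main} (4), in every depth $m\ge 8$,
some of these equations are not linear combinations of the relations \eqref{eq:sh1}--\eqref{eq:sym}.

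\end{document}
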